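# The lax bifunctor theorem without unitarity, in $n$ variables and for $(\infty,2)$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faul, Manuell and Siqueira showed that a distributive law between two families of lax functors of 2-categories collates to a lax bifunctor. They proved a converse when the lax functors are unitary. We prove the theorem, together with a converse for all lax functors, in any number of variables and for $(\infty,2)$-categories. This identifies every fibre of collation: a homotopy coherent distributive law is a lax multifunctor together with icons satisfying an invertibility condition. We also compute the $(\infty,2)$-category that classifies these laws. It is an ordinary 2-category whenever the sources are ordinary bicategories.

## 1. Introduction

### Known results

Let $B,C,D$ be 2-categories. Faul, Manuell and Siqueira [FMS] define distributive laws between families of lax functors $L_c:B\to D$ and $M_b:C\to D$, and identify them with objects of $\mathrm{Lax}(B,\mathrm{Lax}(C,D))$. They prove two main theorems.

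* Every law *collates* to a lax functor $P:B\times C\to D$, with icons $L_c\to P(-,c)$ and $M_b\to P(b,-)$ (Theorem 3.2).
* On laws between **unitary** lax functors, collation is an equivalence onto the decomposable unitary lax bifunctors (Theorem 5.3).

They suggest extensions to $n$ variables and to bicategories. The closest other results are these.

* Femić [Fe1] extends both theorems to strict double categories, and her converse again assumes unitarity. She studies laws in $n$ variables in [Fe2].
* Nikolić [Ni] constructs the strict 2-category that classifies laws in two variables. Hirata [Hir] extends Beck's description by liftings to these laws.
* For monads, Beck [Be] recovers a law from the composite monad and the middle unit law. Cheng [Ch] composes $n$ monads.
* For $(\infty,2)$-categories, the case of functors that preserve composition up to equivalence is the universal property of the Gray product [GR, GHL, Ab]. Maehara [Ma] shows that Gray products of objects of $\Theta_2$ are strict.
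* Kositsyn [Ko] defines a law between two $\infty$-monads using the Gray square of the walking monad. He describes that square by factorisation systems and constructs the composite monad.

### What is new

Theorem A removes three restrictions from [FMS]: unitarity in the converse, the number of variables, and the absence of higher homotopies. Theorem B describes all fibres of collation. In particular it gives an $\infty$-categorical form of Beck's recognition theorem for any number of monads. Theorem C computes the classifier of laws for arbitrary sources. To my knowledge these statements are new in this generality.

The proofs in [FMS] check finitely many equations, which does not suffice in the $\infty$-setting. We compute localisations of hom-categories instead. Double categories with nontrivial vertical arrows are not treated.

## 2. Setting and statements

Composition is written in diagrammatic order, so $fg$ means "first $f$, then $g$". All categories are small relative to a suitable universe. We write $\mathcal S$ for the $\infty$-category of spaces and $\Delta_+$ for the category of finite, possibly empty, ordinals.

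### Lax functors

A *Segal bicategory* is a functor $B:\Delta^{op}\to\mathrm{Cat}_\infty$ that satisfies the Segal condition and whose $B_0=\mathrm{ob}\,B$ is a space. An *$(\infty,2)$-category* is a complete one. We allow incomplete sources so that every ordinary bicategory, with its set of objects, is an example.

Let $B^\otimes\to\Delta^{op}$ be the associated cocartesian fibration. A *lax functor* is a functor $P:B^\otimes\to D^\otimes$ over $\Delta^{op}$ that preserves inert arrows. An *icon* is a natural transformation over $\Delta^{op}$. A lax functor has compositors
$$P(f_1)\cdots P(f_k)\to P(f_1\cdots f_k)\qquad(k\ge0).$$
It is *unitary* if these are invertible for $k=0$, and *strong* if they are invertible for all $k$. "Functor" means strong functor.

A lax functor $P:B_1\times\dots\times B_n\to D$ is *decomposable* if it is unitary and all compositors
$$P(f_1,1,\dots,1)\,P(1,f_2,\dots,1)\cdots P(1,\dots,1,f_n)\to P(f_1,\dots,f_n)$$
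are invertible.

### Results used

Besides the basic theory of $\infty$-categories [HTT, HA] and the weak order on permutations, we use three results.

**(F1) Envelopes** [GH, Appendix A.1]. Lax functors $B\to D$ correspond to functors $\mathrm{Env}\,B\to D$, where
$$(\mathrm{Env}\,B)^\otimes=B^\otimes\times_{\Delta^{op}}\mathrm{Act}(\Delta^{op}).$$
The objects of $\mathrm{Env}\,B$ are those of $B$. Its 1-cells are composable strings $u=\langle f_1,\dots,f_k\rangle$, composed by concatenation. Write $|u|\in\Delta_+$ for the ordinal of letters of $u$. A 2-cell $u\to v$ is a monotone map $|u|\to|v|$ together with a 2-cell into each letter of $v$ from the composite of its preimage. The only equivalences are the empty strings $\varnothing$, so $\mathrm{Env}\,B$ is complete. The formula has three immediate consequences.

* **(E1)** The functor $|-|:\mathrm{Env}\,B(x,y)\to\Delta_+$ is a cocartesian fibration. Its cocartesian arrows compose adjacent letters and insert identities.
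* **(E2)** For slices of hom-categories, concatenation is an equivalence $(\mathrm{Env}\,B)_{/u}\times(\mathrm{Env}\,B)_{/v}\simeq(\mathrm{Env}\,B)_{/uv}$.
* **(E3)** On hom-categories, $\mathrm{Env}$ turns products into fibre products over $\Delta_+$, and $\mathrm{Env}\,\mathrm{Env}\,B(x,y)\simeq\mathrm{Env}\,B(x,y)\times_{\Delta_+}\mathrm{Arr}(\Delta_+)$.

**(F2) The Gray product** [GR, GHL, Ab]. There is a biclosed monoidal structure $\otimes$ on $(\infty,2)$-categories for which $\mathrm{Map}(A\otimes A',D)$ is naturally the space of decomposable lax functors $A\times A'\to D$ that are strong in each variable. (The papers [GHL, Ab] use oplax functors; reverse the 2-cells.)

**(F3) Localisation** [Hin, Proposition 2.1.4]. A map of cocartesian fibrations that preserves cocartesian arrows and is a localisation on each fibre is a localisation at the fibrewise arrows it inverts. The same holds for cartesian fibrations.

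Define the internal hom by $\mathrm{Map}(T,[A,D])=\mathrm{Map}(T\otimes A,D)$. Its 1-cells are oplax transformations. Put $\mathrm{Lax}(B,D)=[\mathrm{Env}\,B,D]$. Following [FMS, Theorem 4.6], the $(\infty,2)$-category of *distributive laws* is
$$\mathrm{Dist}(B_1,\dots,B_n;D)=\mathrm{Lax}(B_1,\dots\mathrm{Lax}(B_n,D)\dots)\simeq[\mathrm{Env}\,B_1\otimes\dots\otimes\mathrm{Env}\,B_n,\,D].$$
Fixing objects in all variables but the $i$th gives lax functors $L_i:B_i\to D$. We call these the *axes* of the law, and omit the fixed objects from the notation.

Let $\mathrm{Dec}(B_1,\dots,B_n;D)$ be the full sub-$(\infty,2)$-category of $\mathrm{Lax}(\prod B_i,D)$ on the decomposable lax functors.

### Adjoining new identities

The strings of length at most 1 form a reflective subcategory $B^+(x,y)$ of $\mathrm{Env}\,B(x,y)$. The reflector fixes $\varnothing$ and composes each nonempty string to a single letter. The 2-cells it inverts are closed under whiskering. By Lemma 1(a) below, we obtain a Segal bicategory $B^+$.

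Thus $B^+$ is $B$ with a new identity $\varnothing$ at each object. The 2-cells $\varnothing\to f$ are the 2-cells $1\to f$ of $B$, and there are no 2-cells $f\to\varnothing$.

The inclusions assemble to a unitary lax functor $j:B^+\to\mathrm{Env}\,B$, which is fully faithful on the categories $(-)^\otimes$ (by the dual of [HA, 7.3.2.6]). In the same way, inverting the 2-cells $\varnothing\to1$ gives a functor $r:B^+\to B$. The strings of length 1 give a lax section $B\to B^+$ of $r$.

### The theorems

Let $n\geq1$, let $B_1,\dots,B_n$ be Segal bicategories, and let $D$ be an $(\infty,2)$-category.

**Theorem A.** *There is an equivalence of $(\infty,2)$-categories*
$$\mathrm{Dist}(B_1,\dots,B_n;D)\simeq\mathrm{Dec}(B_1^+,\dots,B_n^+;D).$$
*The law corresponding to $P^+$ has axes $L_i(f)=P^+(\varnothing,\dots,f,\dots,\varnothing)$. Restriction along $\prod B_i\to\prod B_i^+$ gives a collation functor*
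$$K:\mathrm{Dist}(B_1,\dots,B_n;D)\to\mathrm{Lax}(\textstyle\prod B_i,D),$$
*and the collation $P$ of a law satisfies $P(f_1,\dots,f_n)\simeq L_1(f_1)\cdots L_n(f_n)$. On laws with unitary axes, $K$ is an equivalence onto $\mathrm{Dec}(B_1,\dots,B_n;D)$.*

Let $J$ be the poset of subsets of $\{1,\dots,n\}$. For $S\in J$ put
$$B_S=\prod_{i\in S}B_i\times\prod_{i\notin S}\mathrm{ob}\,B_i.$$
Inserting identities gives functors $B_S\to B_T$ for $S\subseteq T$. Let $Q\to J$ be the cocartesian fibration classified by $S\mapsto B_S^\otimes$.

A *system* indexed by a subposet $J'\subseteq J$ is a functor $Q|_{J'}\to D^\otimes$ over $\Delta^{op}$ that is a lax functor on each fibre. It consists of lax functors $P_S:B_S\to D$ and coherently composable icons $P_S\to P_T|_{B_S}$.

**Theorem B.** *The space of distributive laws is equivalent to the space of systems $(P_S)_{S\ne\emptyset}$ with the following property. For every $S=\{i_1<\dots<i_k\}$ and every 1-cell $f$ of $B_S$, the icons followed by the compositor of $P_S$ give an equivalence*
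$$P_{\{i_1\}}(f_{i_1})\cdots P_{\{i_k\}}(f_{i_k})\xrightarrow{\ \sim\ }P_S(f).\tag{1}$$
*The axes are the $P_{\{i\}}$, and the collation is $P_{\{1,\dots,n\}}$.*

For $n=2$, the space of laws with a given collation $P:B\times C\to D$ is therefore the space of families of icons $L_c\to P(-,c)$ and $M_b\to P(b,-)$ for which every composite
$$L(f)M(g)\to P(f,1)P(1,g)\to P(f,g)$$
is invertible. No further equations or coherence data are needed. The crossing of the law is recovered as
$$M(g)L(f)\to P(1,g)P(f,1)\to P(f,g)\xleftarrow{\sim}L(f)M(g).$$
The icons cannot be omitted: a monad $P$ is the composite of both $(P,1)$ and $(1,P)$.

Taking every $B_i$ to be a point gives the following.

**Corollary.** *A distributive law of $n$ monads on $x\in D$ is the same as a diagram $S\mapsto A_S$ of associative algebras in $\mathrm{End}(x)$, indexed by the nonempty subsets, for which multiplication $A_{i_1}\cdots A_{i_k}\to A_S$ is always an equivalence. For $n=2$ it is a cospan of algebras $A_1\to A\leftarrow A_2$ for which $A_1A_2\to A$ is an equivalence.*

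For the last theorem, let $\mathcal W_n$ be the following ordinary category. Its objects are words whose letters have colours in $\{1,\dots,n\}$. A morphism is a colour-preserving map $\varphi$ of positions such that
$$a\le b\ \text{ and }\ \mathrm{col}(a)\le\mathrm{col}(b)\quad\Longrightarrow\quad\varphi(a)\le\varphi(b).$$
Concatenation makes $\mathcal W_n$ strict monoidal. Separating the colours gives a monoidal functor $\mathcal W_n\to\Delta_+^n$. Write $\Sigma$ for the one-object 2-category of a monoidal category.

**Theorem C.** *There is an equivalence*
$$\mathrm{Env}\,B_1\otimes\dots\otimes\mathrm{Env}\,B_n\ \simeq\ \Sigma\mathcal W_n\times_{\Sigma\Delta_+^n}\prod_i\mathrm{Env}\,B_i.$$
*In particular, if the $B_i$ are ordinary bicategories, homotopy coherent distributive laws are classified by an ordinary 2-category.*

## 3. Two lemmas on localisation

For a set $W$ of 2-cells of $A$, write $A[W^{-1}]$ for the universal $(\infty,2)$-category under $A$ in which $W$ is inverted.

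**Lemma 1.**

(a) *Localising each hom-category of a Segal bicategory $A$ at the whiskerings of $W$ gives a Segal bicategory $A_W$, whose completion is $A[W^{-1}]$. Lax functors out of $A_W$ are the lax functors out of $A$ that invert these whiskerings.*

(b) *For $(\infty,2)$-categories $T$ and $A$, the product $T\otimes A[W^{-1}]$ is obtained from $T\otimes A$ by inverting the 2-cells $t\otimes w$, for objects $t$ and $w\in W$. The same holds in the other variable. Hence $[A[W^{-1}],D]$ is the full sub-$(\infty,2)$-category of $[A,D]$ on the functors that invert $W$.*

*Proof.* (a) The category $A_k$ is a colimit, over the space $A_0^{k+1}$, of products of hom-categories. Localisation commutes with colimits and finite products. So the levelwise localisation of $A$ is Segal, and it has the required universal property for functors. By (F3), $A^\otimes\to A_W^\otimes$ is a localisation. It preserves inert arrows and is essentially surjective, which gives the statement about lax functors.

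(b) Let $C_2\to C_1$ collapse the walking 2-cell $w$ to the walking arrow. The map $A\to A[W^{-1}]$ is a pushout of copies of this map, and $T\otimes-$ preserves colimits. So we may assume $A=C_2$.

The map $T\times C_2\to T\times C_1$ is the homwise localisation at the 2-cells $(h,w)$, for 1-cells $h$ of $T$. A decomposable $P$ satisfies $P(h,-)\simeq P(h,1)P(1,-)$. It therefore inverts all $(h,w)$ if and only if it inverts all $(1_t,w)$. Now apply (a) and (F2). The other variable is symmetric.

It follows that a functor $T\to[A,D]$ factors through $[A[W^{-1}],D]$ exactly when its values on objects invert $W$, and that the factorisation is unique. This is the last assertion. ∎

Now let $q:E\to G$ be a functor of $\infty$-categories. Let $W_E$ and $W_G$ be classes of arrows such that $q(W_E)$ becomes invertible in $G[W_G^{-1}]$. Call a functor from $E$ or $G$ to $\mathcal S$ *local* if it inverts the relevant class.

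Call an object $(e,\ qe\to g)$ of the comma category $E_{/g}$ *good* if
$$F(e)\to\operatorname{colim}_{E_{/g}}F$$
is an equivalence for every local $F:E\to\mathcal S$. Terminal objects are good. Goodness passes in both directions along arrows of $E_{/g}$ that become invertible in $E[W_E^{-1}]$.

**Lemma 2.** *Suppose that:*

1. *every $(e,\mathrm{id}_{qe})$ is good;*
2. *every $g$ has a good object $q\,s(g)\to g$ whose structure arrow becomes invertible in $G[W_G^{-1}]$;*
3. *for every $g\to g'$ in $W_G$, the composite $q\,s(g)\to g'$ is good.*

*Then $E[W_E^{-1}]\to G[W_G^{-1}]$ is an equivalence.*

*Proof.* Left Kan extension is given by $q_!F(g)=\operatorname{colim}_{E_{/g}}F$. By (2) and (3), $q_!$ preserves local functors. On local functors, the unit of $q_!\dashv q^*$ is invertible by (1), and the counit is invertible by (2).

So the functor between the localisations induces an equivalence on $\mathrm{Fun}(-,\mathcal S)$. It is fully faithful because left Kan extension preserves corepresentable functors. It is essentially surjective by (2). ∎

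We will also use the following observation.

**(∗)** If $\iota:X\to Y$ has a right adjoint $\rho$, and $F:Y\to\mathcal S$ inverts the counit, then $\operatorname{colim}_XF\iota\to\operatorname{colim}_YF$ is an equivalence.

Indeed, $\iota_!(F\iota)=F\iota\rho\simeq F$.

## 4. The main step

**Proposition 3.** *Let $B$ and $C$ be Segal bicategories. Restriction along $j\times1$ is an equivalence*

* *from the space of decomposable lax functors $\mathrm{Env}\,B\times C\to D$ that are strong in the first variable*
* *to the space of decomposable lax functors $B^+\times C\to D$.*

*The same holds with the factors in the opposite order.*

*Proof.* The last sentence follows from the rest by reversing 1-cells.

Put $G=\mathrm{Env}(\mathrm{Env}\,B\times C)$ and $E=\mathrm{Env}(B^+\times C)$. We use the same letters for their hom-categories. A 1-cell of $G$ is a string of *blocks* $[u|c]$, where $u$ is a string in $B$ and $c$ is a 1-cell of $C$.

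By (E3), such a 1-cell is equivalently a triple $(u,v,\alpha)$. Here $u$ is a string in $B$, $v$ is a string in $C$, and the monotone map $\alpha:|u|\to|v|$ assigns each letter of $u$ to its block. A morphism is a pair of 2-cells $u\to\tilde u$ and $v\to\tilde v$ for which the square of ordinals commutes. The full subcategory $E\subseteq G$ consists of the triples with $\alpha$ injective.

Let $W_G$ consist of the whiskerings of the cocartesian 2-cells
$$\text{(a)}\ \ \langle\,\rangle\to[\varnothing|1],\qquad\qquad\text{(b)}\ \ [u|1][u'|c]\to[uu'|c].$$
Let $W_E$ consist of the whiskerings in $E$ of (a) and of $[f|1][\varnothing|c]\to[f|c]$, for $f$ in $B^+$.

The functors on $E$ that invert $W_E$ form the second space in the statement. The functors on $G$ that invert $W_G$ form the first. Indeed, (b) with $c=1$ expresses strength in the first variable, and (b) with $u'=\varnothing$ expresses decomposability. These two cases imply the general one, by associativity and two-out-of-three.

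By Lemma 1(a), it now suffices to verify the hypotheses of Lemma 2 on each hom-category. Hypothesis (1) holds because $E\subseteq G$ is full.

For $u=\langle f_1,\dots,f_m\rangle$ put
$$s[u|c]=[f_1|1]\cdots[f_m|1][\varnothing|c],$$
and extend $s$ to strings of blocks by concatenation. The evident arrow $s(g)\to g$ is a composite of arrows in $W_G$.

By (E2), $E_{/gg'}\simeq E_{/g}\times E_{/g'}$. A local functor stays local after whiskering. Computing the colimit one variable at a time therefore shows that **a concatenation of good objects is good**.

*Claim: $s[u|c]\to[u|c]$ is good.*

We use induction on the length of $u$. If $u=\varnothing$, the object is terminal. Otherwise write $u=\langle f\rangle u'$, and put
$$X=E_{/[u|c]},\qquad X'=E_{/[u'|c]}.$$
By (E2), an object of $X$ is a quadruple $(a,b,v,\alpha)$ with
$$a\in(\mathrm{Env}\,B)_{/\langle f\rangle},\quad b\in(\mathrm{Env}\,B)_{/u'},\quad v\in(\mathrm{Env}\,C)_{/\langle c\rangle},\quad\alpha:|a|+|b|\hookrightarrow|v|.$$
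Objects of $X'$ are triples $(b,v,\alpha)$ of the same kind.

Let $t$ be the terminal object of $(\mathrm{Env}\,B)_{/\langle f\rangle}$. It has one letter. Let $X_1\subseteq X$ be the full subcategory where $a=t$ and $\alpha$ sends this letter to the first element of $|v|$. We construct two adjunctions.

*The inclusion $X_1\subseteq X$ has a left adjoint.* Given $(a,b,v,\alpha)$, let $p$ be the last position in $\alpha(|a|)$, with $p=0$ if $a$ is empty. Let
$$\pi:|v|\to1+(|v|-p)$$
collapse the first $p$ elements to a single first element. When $p=0$, this means adjoining a new first element.

A map from $(a,b,v,\alpha)$ to an object $(t,\tilde b,\tilde v,\tilde\alpha)$ of $X_1$ is a pair of maps $b\to\tilde b$ and $\gamma:v\to\tilde v$ subject to two conditions:

* the square of ordinals commutes on $|b|$;
* $|\gamma|$ sends the first $p$ elements to the first element.

The second condition says that $|\gamma|$ factors through $\pi$ by a map preserving first elements. This factorisation is unique. By (E1), the slice $(\mathrm{Env}\,C)_{/\langle c\rangle}$ is cocartesian over $\Delta_+$. Hence our space of maps is the space of maps out of $(t,b,\pi_!v,\alpha')$, where $\alpha'$ sends $t$ to the first element and equals $\pi\alpha$ on $|b|$. The map $\alpha'$ is injective because $\alpha(|b|)$ lies after $p$. This object is the required reflection.

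*The functor $\rho:X_1\to X'$ that forgets $t$ has a left adjoint.* This is the same computation with $p=0$. The left adjoint is $\iota(e)=[f|1]\,e$. Its counit at an object $[f|c_1]\,e'$ is
$$[f|1][\varnothing|c_1]\,e'\to[f|c_1]\,e',$$
which lies in $W_E$.

Now let $F$ be local, and consider
$$F(s[u|c])=F\iota(s[u'|c])\to\operatorname{colim}_{X'}F\iota\to\operatorname{colim}_{X_1}F\to\operatorname{colim}_XF.$$
The first map is an equivalence by induction, applied to the local functor $F([f|1]\,-)$. The second is an equivalence by (∗). The third is an equivalence because right adjoints are final. This proves the claim, and with it hypothesis (2).

For hypothesis (3), concatenation reduces us to the generators. For (a), the source is joined by an arrow of $W_E$ to the terminal object of $E_{/[\varnothing|1]}$. For (b), inserting the block $[\varnothing|1]$ gives an arrow
$$s[uu'|c]\to s[u|1]\,s[u'|c]$$
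of $W_E$ over $[uu'|c]$. Its source is good, so its target is good. ∎

## 5. Proof of Theorem A

Let $U(B_1,\dots,B_n)$ be the $(\infty,2)$-category that classifies decomposable lax functors on $\prod B_i$. It is obtained from $\mathrm{Env}(\prod B_i)$ by inverting 2-cells. Lemma 1(b) gives
$$[U(B_1,\dots,B_n),D]\simeq\mathrm{Dec}(B_1,\dots,B_n;D).\tag{2}$$
In one variable, $U(B)$ classifies unitary lax functors. Proposition 3 with $C$ a point gives
$$U(B^+)\simeq\mathrm{Env}\,B.\tag{3}$$

**Step 1: two variables.** By (F2), $\mathrm{Env}\,B\otimes\mathrm{Env}\,C$ classifies the decomposable lax functors on $\mathrm{Env}\,B\times\mathrm{Env}\,C$ that are strong in each variable.

Apply Proposition 3 to the first variable. This does not change the restrictions to $\{x\}\times\mathrm{Env}\,C$, so it preserves and reflects strength in the second variable. Then apply Proposition 3 to the second variable. We find that restriction along $j\times j$ induces
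$$U(B^+,C^+)\simeq\mathrm{Env}\,B\otimes\mathrm{Env}\,C.\tag{4}$$

**Step 2: descent.** The functor $r:\prod B_i^+\to\prod B_i$ is the homwise localisation at the 2-cells that are $\varnothing\to1$ in one coordinate and identities in the others.

A decomposable $P^+$ inverts all of these if and only if it inverts those whose other coordinates are $\varnothing$. This says exactly that its axes $P^+(\varnothing,\dots,-,\dots,\varnothing):B_i\to D$ are unitary.

Restriction along $r$ preserves and reflects decomposability, because $r$ is strong and is surjective on objects and 1-cells. By Lemma 1(a), $\mathrm{Env}(r)$ is the inversion of a set of 2-cells. By Lemma 1(b), $r^*$ therefore identifies $\mathrm{Dec}(B_1,\dots,B_n;D)$ with the full sub-$(\infty,2)$-category of $\mathrm{Dec}(B_1^+,\dots,B_n^+;D)$ on the objects with unitary axes. The inverse is restriction along the section $\prod B_i\to\prod B_i^+$.

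**Step 3: two unitary variables.** Invert the units of the axes on both sides of (4). Step 2 and Lemma 1(b) give
$$U(B,C)\simeq U(B)\otimes U(C).\tag{5}$$
By construction, this equivalence respects restriction to each variable.

**Step 4: $n$ variables.** Put $C=B_2\times\dots\times B_n$. We claim that a unitary lax functor $P$ on $\prod B_i$ is decomposable if and only if it is decomposable on $B_1\times C$ and every $P(x,-)$ is decomposable.

The $n$-fold compositor factors as a whiskered $(n-1)$-fold compositor of $P(x,-)$ followed by a binary compositor. This proves "if". For "only if", take $f_1=1$ to see that $P(x,-)$ is decomposable, and then use two-out-of-three.

Thus (5) and Lemma 1(b) give $U(B_1,\dots,B_n)\simeq U(B_1)\otimes U(B_2,\dots,B_n)$. By induction,
$$U(B_1,\dots,B_n)\simeq U(B_1)\otimes\dots\otimes U(B_n),\tag{6}$$
compatibly with restriction to each variable.

**Step 5: conclusion.** Apply (6) to the $B_i^+$ and use (2) and (3). This gives the equivalence of Theorem A and the description of the axes. The formula for the collation is the decomposability of $P^+$. The last assertion is Step 2. ∎

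## 6. Proof of Theorem B

Put $\mathcal K=(\prod B_i^+)^\otimes$. The *support* of a 1-cell of $\prod B_i^+$ is the set of its nonempty coordinates. Composition takes unions of supports, and 2-cells can only enlarge them.

We identify $Q$ with the full subcategory of $J\times\mathcal K$ on the pairs $(S,e)$ such that every letter of $e$ has support exactly $S$. For $n=1$, this subcategory is cocartesian over $J$, with fibres $(\mathrm{ob}\,B)^\otimes$ and $B^\otimes$. Its transport replaces $\varnothing$ by $1$, because 2-cells $\varnothing\to f$ are 2-cells $1\to f$. The general case is the fibre product of these over $\Delta^{op}$.

Let $i:Q\to\mathcal K$ be the projection.

**Proposition 4.** *Restriction along $i$ is an equivalence from lax functors $\prod B_i^+\to D$ to systems indexed by $J$.*

*Proof.* Let $F$ be a system. We compute its right Kan extension along $i$, relative to $D^\otimes\to\Delta^{op}$ [HTT, §4.3].

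Fix $e=(f_1,\dots,f_k)\in\mathcal K$, and let $S_l$ be the support of $f_l$. For a nonempty interval $I\subseteq[k]$, let $S_I$ be the union of the supports of the letters of $e|_I$. Let $R$ be the poset of pairs $(I,S)$ with $S\supseteq S_I$, where
$$(I,S)\le(I',S')\iff I\supseteq I'\text{ and }S\subseteq S'.$$
Each pair gives an object $e\to e|_I\to e_{I,S}$ of $e\downarrow Q$. Here $e_{I,S}$ is obtained from $e|_I$ by replacing the empty coordinates in $S$ with identities.

*These objects form an initial subcategory.* Take any object $(S',e\to e')$ of $e\downarrow Q$. Let $I'$ be the interval spanned by the image of its underlying simplicial operator. Then $S_{I'}\subseteq S'$, because 2-cells enlarge supports.

The arrow $e\to e|_I$ is cocartesian. When $S\subseteq S'$, the arrow $e|_I\to e_{I,S}$ induces an equivalence on maps into $e'$. So the space of maps from $(I,S)$ to our object is contractible if $(I,S)\le(I',S')$, and empty otherwise. Hence $R$ is a coreflective full subcategory of $e\downarrow Q$, and the relative limit may be computed over $R$.

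*Computing the limit.* Since $D^\otimes\to\Delta^{op}$ is cocartesian, it suffices to test the limit against objects $d\in D_k$. Put
$$H(I,S)=\mathrm{Map}(d|_I,\ F(S,e_{I,S})).$$
Let $R^{el}\subseteq R$ consist of the pairs where $I$ is a vertex or an edge. Since $F(S,-)$ is lax and $D$ is Segal, $H(I,S)$ is the limit of the $H(I',S)$ over the vertices and edges $I'$ of $I$. These pairs are initial in $(I,S)\downarrow R^{el}$. So $H$ is right Kan extended from $R^{el}$.

The poset $R^{el}$ is a union of upward closed subsets:

* the subset $V$ of pairs where $I$ is a vertex;
* for each edge $I_l=[l-1,l]$, the subset $V_l$ with least element $(I_l,S_l)$.

Its nerve is obtained from that of $V$ by attaching each $V_l$ along $V_l\cap V$. The functor $H$ inverts all arrows of $V$, because $D_0$ is a space. Each component of $V$ and of $V_l\cap V$ has a least element. Therefore
$$\lim_RH\simeq H(I_1,S_1)\times_{H(\{1\},\emptyset)}\cdots\times_{H(\{k-1\},\emptyset)}H(I_k,S_k).$$
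For $k=0$ the right side means $H(\{0\},\emptyset)$. By the Segal condition, this functor of $d$ is represented by the string with letters $F(S_l,f_l)$.

So the relative Kan extension $i_*F$ exists, and
$$i_*F(f_1,\dots,f_k)=(F(S_1,f_1),\dots,F(S_k,f_k)).$$
Its restrictions to letters and vertices are the evident inert projections, so $i_*F$ is a lax functor. The formula shows that the counit $i^*i_*F\to F$ is invertible on objects and letters, hence invertible. The same holds for the unit $P^+\to i_*i^*P^+$ of any lax functor $P^+$. ∎

*Proof of Theorem B.* Let $P^+$ correspond to the system $(P_S)_{S\in J}$. Then $P^+$ is unitary if and only if $P_\emptyset$ is.

Suppose this holds, and consider the decomposition compositor of $P^+$ at a 1-cell of support $S$. The factors with index outside $S$ are identities. By naturality of compositors, what remains is the map (1). By Theorem A, laws are therefore the systems indexed by $J$ that satisfy (1) and have $P_\emptyset$ unitary.

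It remains to discard $P_\emptyset$. Fix the map on objects, which is common to all the $P_S$. Systems are then sections of a cartesian fibration over $J$, whose fibre at $S$ consists of the lax functors $B_S\to D$ with that map on objects.

The fibre at $\emptyset$ consists of families of monads. Its unitary objects are the families of identity monads, which are its initial objects. These are also initial in the total category, because the fibration is cartesian and $\emptyset$ is initial in $J$. So every section over $J\setminus\{\emptyset\}$ has a contractible space of extensions with $P_\emptyset$ unitary. ∎

## 7. Proof of Theorem C

Let $\mathcal G$ be the ordinary monoidal category of diagrams $(M_i\to N)_{1\le i\le n}$ in $\Delta_+$. We regard $M_i$ as the letters of colour $i$, and $N$ as a sequence of possibly empty blocks.

Sort each block by increasing colour and concatenate the results. This defines a strict monoidal functor
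$$q:\mathcal G\to\mathcal W_n$$
over $\Delta_+^n$. To check this on morphisms, suppose $a\le b$ and $\mathrm{col}(a)\le\mathrm{col}(b)$. The block of $\varphi(a)$ is no later than that of $\varphi(b)$. If the two blocks coincide, sorting keeps the letters in order.

Both $\mathcal G$ and $\mathcal W_n$ are cartesian fibrations over $\Delta_+^n$. In each case, pullback replaces every letter by the consecutive list of its preimages. So $q$ preserves cartesian arrows. Write $q_m:\mathcal G_m\to\Lambda_m$ for its fibre over $m=(m_1,\dots,m_n)$.

The fibre $\Lambda_m$ is the poset of words with $m_i$ letters of colour $i$. We have $v\le w$ when every pair of letters that is in increasing colour order in $v$ is also in that order in $w$. Number the letters as in the sorted word. This identifies $\Lambda_m$ with the opposite of an interval in the weak order on permutations. Hence $\Lambda_m$ is a lattice, and the lower covers of $w$ are obtained by swapping adjacent letters of strictly increasing colours [BB, §§3.1–3.2].

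For a word $w$, let $e(w)\in\mathcal G_m$ have one block for each letter, in the order of $w$. If $q(g)=w$, there is a unique arrow $e(w)\to g$ in $\mathcal G_m$.

**Lemma 5.** *The functor $q_m$ is the localisation at the arrows it inverts.*

*Proof.* We apply Lemma 2 with $s(w)=e(w)$ and $W_G$ empty. It suffices to show that each $e(w)$ is good over $w$. Hypothesis (1) then follows from the arrows $e(qg)\to g$.

Let $F$ be local. Let $Y\subseteq\mathcal G_m$ be the full subcategory of objects without empty blocks. It is a poset, in which $g\le g'$ means that $g$ refines $g'$. Deleting empty blocks is right adjoint to its inclusion, and $q$ inverts the counit.

For $Z\subseteq Y$, write $Z_{\le w}=\{g\in Z:q(g)\le w\}$, and define $Z_{<w}$ similarly. By (∗), we must show that
$$F(e(w))\to\operatorname{colim}_{Y_{\le w}}F\tag{7}$$
is an equivalence. We use induction on the length of $w$ and, for fixed $m$, on $w\in\Lambda_m$.

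Let $d\in Y$ be the decomposition of $w$ into maximal weakly increasing runs. If $d$ has at most one block, it is terminal in $Y_{\le w}$, and (7) follows.

Otherwise let $Z$ be the downward closed set of refinements of $d$. It is the product of the posets $Y$ belonging to the runs, and each run is shorter than $w$. The words obtained from $w$ by reordering within runs form an interval $[w_0,w]$, where $w_0$ has every run in decreasing order. The functor $q$ maps $Z$ into this interval.

Every $g\in Y$ with $q(g)=w$ refines $d$. So $Y_{\le w}$ is the union of the downward closed sets $Y_{<w}$ and $Z$, whose intersection is $Z_{<w}$. Such a union gives a pushout of nerves, and hence a pushout of colimits. Also
$$\operatorname{colim}_ZF=F(d)\simeq F(e(w)).$$
It therefore suffices to show that
$$\operatorname{colim}_{Z_{<w}}F\to\operatorname{colim}_{Y_{<w}}F\tag{8}$$
is an equivalence.

Every lower cover of $w$ lies in $[w_0,w)$. So the sets $Y_{\le v}$ with $v\in[w_0,w)$ cover $Y_{<w}$, and the sets $Z_{\le v}$ cover $Z_{<w}$. Both covers are closed under intersection, because $[w_0,w)$ is closed under binary meets. By induction on the number of sets in a union, (8) reduces to the maps
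$$\operatorname{colim}_{Z_{\le v}}F\to\operatorname{colim}_{Y_{\le v}}F\qquad(v\in[w_0,w)).$$
The map from $F(e(v))$ to the target is an equivalence because $v<w$. The map from $F(e(v))$ to the source is an equivalence by the induction on length, applied to one run at a time. This proves (8). ∎

*Proof of Theorem C.* Put $A_i=\mathrm{Env}\,B_i$ and $A=\prod A_i$. Inverting the compositors in $U(A_i)$ gives $A_i$. By (6) and Lemma 1(b), the product $A_1\otimes\dots\otimes A_n$ is obtained from $\mathrm{Env}\,A$ by inverting three kinds of 2-cell:

* units, which insert an empty block;
* one-variable compositors, which merge blocks of a single colour;
* decomposition compositors, which merge $n$ blocks of colours $1,\dots,n$, in this order.

By (E3), $\mathrm{Env}\,A\simeq\Sigma\mathcal G\times_{\Sigma\Delta_+^n}A$. So $q$ gives a functor
$$\mathrm{Env}\,A\to\Sigma\mathcal W_n\times_{\Sigma\Delta_+^n}A$$
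that is the identity on objects. On hom-categories it is a map of cartesian fibrations over $A(x,y)$, with fibres $q_m$. By Lemma 5 and (F3), it is the localisation at the fibrewise arrows that do not change the word.

All whiskerings of the three kinds of generator are such arrows. Conversely, each arrow $e(qg)\to g$ is a composite of whiskered generators. By two-out-of-three, inverting these inverts every fibrewise arrow $g\to g'$ with $qg=qg'$.

So the two localisations agree. The target is complete, being a limit of complete objects. Lemma 1(a) finishes the proof. ∎

## 8. Comparison with the 2-dimensional theory

Let $T,A,D$ be ordinary 2-categories. By [FMS, Theorems 4.6 and 5.3], the lax functors $T\times A\to D$ in (F2) correspond to pseudofunctors from $T$ to the 2-category of pseudofunctors $A\to D$, oplax transformations and modifications. So $[A,D]$ is that 2-category, up to biequivalence. For a bicategory $B$, the envelope is the classical lax functor classifier (see [Ni, Hir]). Hence $\mathrm{Lax}$ and $\mathrm{Dist}$ have their classical meanings.

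For $n=2$, the lax functor on $\mathrm{Env}\,B\times\mathrm{Env}\,C$ attached to a law is $(u,v)\mapsto L(u)M(v)$, with compositor given by the crossings. Its restriction to $B\times C$ is the collation of [FMS], and the icons of Theorem B are their icons $\kappa$. Thus Theorem A recovers their two theorems up to biequivalence, and extends both to bicategories and to $n$ variables.

**Sources of ideas.** Condition (1) is an invariant form of Beck's middle unit law [Be]. The encoding of monoids as unitary lax functors on $1^+$ underlies the Catalan simplicial set [BGLS]. Proposition 4 is modelled on the treatment of cocartesian operads in [HA, §2.4.3]. For complete sources, the unitary statement (6) can also be extracted from the scaled simplicial model [GHL, Ab]. Shuffles describe the strict two-variable classifier in [Ni]. Lemma 5 is a form of Maehara's theorem that Gray products of simplices are strict [Ma]; the induction used here is in the style of Deligne [De].
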